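\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{dfn}[equation]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\BB}{\mathfrak{B}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\EE}{\mathsf{E}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\vv}{\mathfrak{v}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\la}{\lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\ot}{\otimes}
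\newcommand{\Xb}{\overline{X}}
\newcommand{\et}{\text{\'et}}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Tors}{Tors}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\SB}{SB}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\lc}{lc}
\DeclareMathOperator{\pr}{pr}
\newcommand{\fcase}[1]{\smallskip\underline{\emph{#1}:}}

\begin{document}

\title{Infinite torsion in Chow groups and the Rost invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Killing--Cartan types for which the variety of Borel subgroups of an inner simple group in characteristic zero always has finitely generated Chow groups. They are $G_2$, $F_4$, $C_n$ with $n$ not divisible by $4$, and $A_{n-1}$ with $n$ divisible neither by $8$ nor by the square of an odd prime.

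For $E_8$ we use the Rost invariant to produce infinitely many independent cycles of order $2$ and codimension $7$. We also show that for every prime $p$ a Severi--Brauer variety can have infinite $p$-torsion in codimension $p+1$, the least codimension allowed by Riemann--Roch, and that the Chow group of zero-cycles on a product of three conics need not be finitely generated.
\end{abstract}
\maketitle

The Grothendieck group of a projective homogeneous variety $X$ is finitely generated, and by the Riemann--Roch theorem so is $\CH^i(X)$ for $i\le 2$. For the variety $\BB$ of Borel subgroups of a strongly inner group, Garibaldi and Zainoulline \cite{GZ} found a \emph{special cycle} $\theta$ that generates the torsion of $\CH^2(\BB)$, tied it to the Rost invariant, and gave bounds for the torsion of $\CH^3(\BB)$. They also pointed to a more basic question: is $\CH^i(X)$ finitely generated for $i\ge 3$?

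We answer this question for varieties of Borel subgroups of inner simple groups, type by type. In characteristic zero, finite generation holds for all inner groups of a given type exactly when the type is
\[
G_2,\quad F_4,\quad C_n\ \ (4\nmid n),\quad\text{or}\quad A_{n-1}\ \ (8\nmid n,\ \ p^2\nmid n\text{ for all odd primes }p);
\]
see Theorem~\ref{class}. We also find where the failure begins. For a prime $p$, the $p$-primary torsion of $\CH^i(X)$ is finite for all projective homogeneous $X$ if and only if $i\le p$ (Cor.~\ref{sharp}). In particular, $\CH^3$ can have infinite torsion, and so can $\CH_0$.

There are two sources of torsion. The first is a Tits algebra of large index (\S\ref{tits.sec}). A group of type $E_8$ has no nontrivial Tits algebras, and there the source is the Rost invariant. A scalar $u$ that annihilates the Rost invariant can be multiplied with $\theta$ to give a class in $H^3(\BB,\KK_4)$, and a Steenrod operation turns this class into a torsion cycle of codimension $7$ (\S\ref{special.sec}). In \S\ref{E8.sec} we show that infinitely many of these cycles can be independent. Both arguments end with the same elementary statement about divisors, proved in \S\ref{norm.sec}.

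The closest earlier result is the example of Karpenko and Merkurjev \cite{KM:quad} of a $5$-dimensional quadric with infinite $2$-torsion in $\CH^4$. Nonzero torsion in $\CH_0$ of projective homogeneous varieties appears in \cite{CM}. Several ideas in \S\ref{tits.sec} are older. The comparison of $H^1(X,\KK_2)$ with reduced norms, and its link with torsion cycles, go back to Suslin, Merkurjev \cite{Me:SB} and Peyre \cite{Peyre}; see \cite{HW} for a recent account. The differential that we use also appears in the work of Baek and Merkurjev on $SK_1$ \cite{BM}. That the quotient of norm groups in Cor.~\ref{normcor} can be nontrivial is due to Shapiro, Tignol and Wadsworth \cite{STW} and to Tignol \cite{Tignol}.

\section{Preliminaries}\label{prelim.sec}

All fields have characteristic zero. An \emph{inner variety} over $F$ is a projective homogeneous variety under a semisimple $F$-group of inner type. We write $\Xb$ for the base change of $X$ to an algebraic closure, $\Tors_p$ for $p$-primary torsion, and $\Ch$ for Chow groups modulo the prime under discussion.

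\subsection{The topological filtration}\label{top}
Let $X$ be projective homogeneous and let $\tau^i(X)$ be the topological filtration on $K_0(X)$. The kernel of the surjection $\pr\colon\CH^i(X)\to\tau^{i/i+1}(X)$ is killed by $(i-1)!$ \cite[Ex.~15.3.6]{Fulton}, and $K_0(X)$ is finitely generated \cite{Panin}. Hence \emph{$\Tors_p\CH^i(X)$ is finite for $i\le p$}.

The torsion subgroup of $\CH(X)$ is the kernel of the restriction to $\CH(\Xb)$. It has finite exponent, and $\CH(X)$ is finitely generated if and only if this subgroup is finite.

\subsection{$K$-cohomology}\label{Kcoh}
For smooth $X$ put
\[
\HH^d(X):=H^d(X,\KK_{d+1})=H^{2d+1}(X,\Z(d+1)).
\]
Let $X$ be an inner variety. Over a field $F'$ that splits the group, $X$ is cellular, and multiplication identifies $\HH^d(X_{F'})$ with $\CH^d(\Xb)\ot F'^\times$. The Galois group acts trivially on $\CH(\Xb)$, so restriction gives a homomorphism
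\[
\rho\colon \HH^d(X)\to\CH^d(\Xb)\ot F^\times .
\]
Let $\beta\colon\Pic(\Xb)\to\Br(F)$ be the connecting map, whose kernel is $\Pic(X)$. For a Severi--Brauer variety $\SB(A)$ it sends a generator to $[A]$. For a variety of Borel subgroups it sends a weight to the class of its Tits algebra, up to sign \cite{MT}. By \cite{Me:K2} and \cite[\S5]{Kahn} there is an exact sequence
\begin{multline}\label{kahn}
0\to\HH^1(X)\xrightarrow{\rho}\Pic(\Xb)\ot F^\times\to H^3(F,\Q/\Z(2))\\
\to H^4_{\et}(X,\Z(2))\to\CH^2(\Xb),
\end{multline}
in which $\mu\ot a$ maps to $(a)\cup\beta(\mu)$.

\subsection{The Brown--Gersten--Quillen spectral sequence}\label{BGQ}
The spectral sequence $\EE_2^{i,-j}=H^i(X,\KK_j)\Rightarrow K_{j-i}(X)$ of \cite[\S7]{Quillen} is compatible with flat pull-backs and with multiplication by $F^\times$. It degenerates if $X$ is cellular. The groups $\EE_r^{1,-2}$ form a decreasing filtration of $\HH^1(X)$, and $\EE_\infty^{1,-2}$ contains $\Pic(X)\cdot F^\times$. The differential $d_r$ identifies $\EE_r^{1,-2}/\EE_{r+1}^{1,-2}$ with a subquotient of $\ker(\pr)\subset\CH^{r+1}(X)$.

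After localizing at a prime $p$, a differential $d_r$ with target $\EE_r^{i,-i}$ vanishes unless $p-1$ divides $r-1$. This follows from the action of the Adams operations \cite{Soule,Me:Adams}. So $d_p$ is a homomorphism
\[
d_p\colon\HH^1(X)_{(p)}\to\Tors_p\CH^{p+1}(X),
\]
and \emph{if $\dim X<2p$, its kernel is $(\EE_\infty^{1,-2})_{(p)}$}.

For a Brauer class $B$, let $\Nrd(B)\subset F^\times$ be its group of reduced norms. It is generated by the norms from finite splitting fields of $B$. Let $S(X)$ be the subgroup of $\Pic(\Xb)\ot F^\times$ generated by the elements $\mu\ot a$ with $a\in\Nrd(\beta(\mu))$.

\begin{lem}\label{perm}
If $X$ is an inner variety of Borel subgroups or a product of Severi--Brauer varieties, then $\rho(\EE_\infty^{1,-2})\subset S(X)$.
\end{lem}

\begin{proof}
By \cite[\S8]{Quillen} and \cite{Panin}, $K_1(X)=\bigoplus_jK_1(B_j)$ for central simple algebras $B_j$ with $[B_j]=\pm\beta(\mu_j)$, and $z\in K_1(B_j)$ restricts to $[\LL(\mu_j)]\cdot\Nrd(z)$ in $K_1(\Xb)$. An element of $\EE_\infty^{1,-2}$ is represented by a class in $K_1(X)$ that vanishes at the generic point. The restriction of this class is $\sum_j[\LL(\mu_j)]\cdot a_j$ with $a_j\in\Nrd(B_j)$ and $\prod a_j=1$. It therefore equals $\sum_j([\LL(\mu_j)]-1)\cdot a_j$, which represents $\sum_j\mu_j\ot a_j$.
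\end{proof}

\subsection{Steenrod operations}\label{steenrod}
We write $P^i=Sq^{2i}$ for Voevodsky's operations on motivic cohomology modulo $2$ \cite{Vo:power}. They are additive of bidegree $(2i,i)$, and $P^i$ is the squaring map on $\Ch^i$. Being stable, they commute with multiplication by a unit of the base field, and with the residue map along a smooth divisor with trivial normal bundle. We write $\delta$ for the Bockstein map in the exact sequence
\begin{equation}\label{bock}
\HH^d(X)\to H^{2d+1}(X,\Z/2(d+1))\xrightarrow{\delta}\CH^{d+1}(X)\xrightarrow{2}\CH^{d+1}(X).
\end{equation}

\section{Generic common norms}\label{norm.sec}

From now on $k:=\Qb(b)$ is a rational function field in one variable. It has cohomological dimension $1$. Fix a prime $p$ and a Galois extension $K/k$ whose group $V$ is a nonzero $\F_p$-vector space. We construct an extension of $k$ with many elements that are norms from every degree $p$ subfield of $K$, and prove one property of their divisors.

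\begin{dfn}\label{L.def}
Let $M$ be the group of affine functions $V\to\F_p$, with $V$ acting by translation. Grade the polynomial ring
\[
R_n:=K[z_{\alpha,j}\mid \alpha\in M,\ 1\le j\le n]
\]
by $M^n$, giving $z_{\alpha,j}$ the degree with $\alpha$ in position $j$ and $0$ elsewhere. Let $\sigma\in V$ act on $R_n$ through its action on $K$ and by $z_{\alpha,j}\mapsto z_{\sigma\alpha,j}$. Let $L_n$ be the field of $V$-invariant homogeneous fractions of degree $0$, and put
\[
L:=\bigcup\nolimits_n L_n,\qquad u_j:=z_{1,j}^p\in L_j,
\]
where $1\in M$ is the constant function.
\end{dfn}

The fraction field of $R_n$ is finite over $L_n$, and $k$ is algebraically closed in $L$. For a nonzero linear function $\chi\in M$, the element
\begin{equation}\label{eta}
z_{1,j}\,z_{\chi,j}/z_{\chi+1,j}
\end{equation}
has degree $0$ and is fixed by $\ker\chi$. The product of its $p$ conjugates is $u_j$. Hence
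\begin{equation}\label{cup}
(u_j)\cup\chi=0\quad\text{in $\Br(L_j)$, for all $\chi\in\Hom(V,\F_p)$.}
\end{equation}

By a \emph{valuation} of a finitely generated field extension we mean the normalized discrete valuation of a prime divisor on a smooth model. Call an extension $\kappa/k$ \emph{small} if $\Gal(K\kappa/\kappa)$ has index at most $2$ in $V$.

\begin{prop}\label{divisors}
Let $u=\prod_{j=1}^n u_j^{e_j}$ and $f\in uL_n^{\times p}$. Suppose that $p^2$ divides $\vv(f)$ for every valuation $\vv$ of $L_n/k$ that has small residue field and satisfies $p\mid\vv(u)$. Then $p$ divides every $e_j$.
\end{prop}

\begin{proof}
Write $f=uc^p$. The grading is an action of the finite group $\Hom(M^n,\mu_p)$ on $R_n$. Each orbit of this group on the prime divisors of $\operatorname{Spec}R_n$ is cut out by a homogeneous polynomial $g$. Up to a constant, $c=\prod_g g^{m_g}$, where $m_g$ is constant on the orbits of $V$. As $c$ has degree $0$,
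\begin{equation}\label{degree}
\sum\nolimits_g m_g\deg g=0\quad\text{in }M^n.
\end{equation}
We compute this sum one $V$-orbit at a time. Let $V_g$ be the stabilizer of the divisor of $g$.

Suppose that $|V/V_g|>2$. Each component of $\deg g$ is fixed by $V_g$, so it is an affine function on $V/V_g$. The values of an affine function on an $\F_p$-vector space with more than two elements add up to zero. So the translates of $\deg g$ add up to zero, and the orbit of $g$ contributes nothing.

Suppose that $|V/V_g|\le 2$. The order of vanishing along a component of $g$ restricts to an integer multiple of a valuation $\vv$ of $L_n/k$. The decomposition group of $\vv$ in $KL_n/L_n$ contains $V_g$, so its residue field is small. If $g$ is none of the $z_{1,j}$, then $\vv(u)=0$. The hypothesis gives $p^2\mid pm_g$, and again the orbit contributes nothing. If $g=z_{1,j}$, then the order along $g$ restricts to $\vv$ itself, because the trace of \eqref{eta} has order $1$. Thus $\vv(u)=pe_j$ and $p^2\mid pe_j+pm_g$.

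Therefore \eqref{degree} says that the constant function $-e_j$ is zero in $M$ for each $j$.
\end{proof}

\begin{cor}\label{normcor}
Suppose that $|V|=p^2$ with $p$ odd, or that $|V|=8$. Then the $u_j$ are linearly independent in the $\F_p$-vector space
\[
\QQ:=L^\times/L^{\times p}N_{KL/L}\big((KL)^\times\big).
\]
\end{cor}

\begin{proof}
A relation holds already over some $L_n$. The extension $KL_n/L_n$ is unramified, and at a valuation with small residue field its residue degree is divisible by $p^2$. So a norm $f$ satisfies the hypothesis of Prop.~\ref{divisors}.
\end{proof}

Our varieties will be defined over fields $L(t_1,\dots,t_m)$. The coefficient of the lexicographically least monomial of a polynomial defines a homomorphism
\[
\lc\colon L(t_1,\dots,t_m)^\times\to L^\times
\]
that is the identity on $L^\times$.

\section{Tits algebras and torsion in $\CH^{p+1}$}\label{tits.sec}

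Put $m=2$ if $p$ is odd and $m=3$ if $p=2$. Let $b_i:=b-i$ and $K:=k(b_1^{1/p},\dots,b_m^{1/p})$. Take $L$ from Def.~\ref{L.def} and put $F:=L(t_1,\dots,t_m)$. We write $(a,c)$ for the symbol algebra of degree $p$ and for its Brauer class. Since $F$ contains $\Qb$, the symbol is bilinear and alternating. Put
\[
A:=\bigotimes_{i=1}^m(b_i,t_i),\qquad A_i:=\Big(b_i\prod_{j\ne i}t_j,\ t_i\Big),\qquad Y:=\prod_{i=1}^m\SB(A_i).
\]
Note that $\dim Y<2p$. For $\mu\in\Z^m$ we have
\begin{equation}\label{Amu}
A_\mu:=\sum_i\mu_i[A_i]=\sum_i\mu_i(b_i,t_i)+\sum_{i<j}(\mu_j-\mu_i)(t_i,t_j).
\end{equation}
In particular, $[A]=A_h$ for $h:=(1,\dots,1)$.

\begin{thm}\label{titsthm}
Let $X$ be an inner variety over $F$ with $[A]\in\im\beta$.
\begin{enumerate}
\renewcommand{\theenumi}{\roman{enumi}}
\item\label{t1} If $X$ has a point over $F(Y)$, then $\Tors_p\CH^{p+1}(X)$ is infinite.
\item\label{t2} If $X$ is a variety of Borel subgroups and $[A]$ generates $\im\beta$, then $\Tors_p\CH(X)$ is infinite.
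\end{enumerate}
\end{thm}

We first control reduced norms. Let $\psi\colon F^\times\to\QQ$ be the map induced by $\lc$.

\begin{lem}\label{nrd}
If $\mu\in\Z^m$ is nonzero modulo $p$, then $\psi(\Nrd(A_\mu))$ is finite. It is trivial if $\mu$ is a multiple of $h$ modulo $p$.
\end{lem}

\begin{proof}
Let $\hat F$ be the field of iterated Laurent series in the $t_i$ over $L$, for the order used to define $\lc$.

Suppose that $\mu$ is a multiple of $h$. Then $\Nrd(A_\mu)=\Nrd(A)$. The algebra $A_{\hat F}$ is the division ring of twisted Laurent series over $KL$ in commuting variables $y_i$ with $y_i^p=t_i$. A nonzero element is the product of some $c\in (KL)^\times$, a monomial in the $y_i$, and a series with leading term $1$. Their reduced norms are $N_{KL/L}(c)$, a monomial in the $t_i$ up to sign, and a series with leading term $1$. So $\psi(\Nrd(A))$ is trivial.

Otherwise some $(t_i,t_j)$ has nonzero coefficient in \eqref{Amu}. The ring $H^*(\hat F,\Z/p)$ is free over $H^*(L,\Z/p)$ on the products of distinct classes $(t_i)$. Hence $(c)\cup A_\mu\ne0$ for every $c\in L^\times$ that is not a $p$-th power. Reduced norms annihilate $A_\mu$, so the image of $\Nrd(A_\mu)$ in
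\[
\hat F^\times/\hat F^{\times p}=L^\times/L^{\times p}\times(\Z/p)^m
\]
meets the first factor trivially. This image is therefore finite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{titsthm}]
Choose $\la\in\Pic(\Xb)$ with $\beta(\la)=[A]$. Identify $\Pic(\overline Y)$ with $\Z^m$ so that $\beta(\mu)=A_\mu$. Let $J\subset L^\times$ be the group generated by the $u_j$. Its image $\psi(J)$ is infinite by Cor.~\ref{normcor}. For $u\in J$ we have $(u)\cup[A]=0$ by \eqref{cup}. Using \eqref{kahn}, we may view $\la\ot u$ as an element of $\HH^1(X)$ and $h\ot u$ as an element of $\HH^1(Y)$.

We begin with \eqref{t2}. Identify $\im\beta$ with $\Z/p$ by sending $[A]$ to $1$. The map $\mu\ot a\mapsto\psi(a)^{\beta(\mu)}$ kills $S(X)$ by Lemma~\ref{nrd}, and it sends $\la\ot u$ to $\psi(u)$. By Lemma~\ref{perm}, the group $\HH^1(X)/\EE_\infty^{1,-2}$ has an infinite quotient of exponent $p$. The claim follows from \S\ref{BGQ}.

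For \eqref{t1}, let $\pi_X$ and $\pi_Y$ be the projections of $X\times Y$. The class $\la-h$ is killed by $\beta$, so it lies in $\Pic(X\times Y)$. Hence $d_p((\la-h)\ot u)=0$, that is,
\begin{equation}\label{compare}
\pi_X^*\,d_p(\la\ot u)=\pi_Y^*\,d_p(h\ot u).
\end{equation}
The map $\pi_Y^*$ is injective on Chow groups. Indeed, if $Z\subset X\times Y$ is the closure of an $F(Y)$-point of $X$, then $\pi_{Y*}([Z]\cdot\pi_Y^*\alpha)=\alpha$.

Suppose that $\Tors_p\CH^{p+1}(X)$ is finite. Then $d_p(\la\ot u)=0$ for all $u$ in a subgroup $J'$ of finite index in $J$. For these $u$ we get $d_p(h\ot u)=0$ from \eqref{compare}. As $\dim Y<2p$, \S\ref{BGQ} and Lemma~\ref{perm} show that $h\ot u$ lies in $S(Y)_{(p)}$. The map $\mu\ot a\mapsto\psi(a)^{\mu_1}$ sends $h\ot u$ to $\psi(u)$. It sends $S(Y)$ to a finite group by Lemma~\ref{nrd}. So $\psi(J')$ is finite, a contradiction.
\end{proof}

\begin{cor}\label{sharp}
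Fix a prime $p$ and an integer $i\ge0$. The group $\Tors_p\CH^i(X)$ is finite for all projective homogeneous varieties $X$ if and only if $i\le p$. It is infinite for $i=p+1$ and $X=\SB(A)$, where $A$ has degree $p^2$ if $p$ is odd and degree $8$ if $p=2$.
\end{cor}

\begin{proof}
For $i\le p$ see \S\ref{top}. The field $F(Y)$ splits $A$, so Theorem~\ref{titsthm}\eqref{t1} applies to $\SB(A)$. For larger $i$, multiply by a projective space.
\end{proof}

Taking $X=Y$ with $p=2$ or $3$, so that $\dim Y=p+1$, we get:

\begin{cor}
The group $\CH_0$ can have infinite torsion for a product of three conics, and for a product of two Severi--Brauer surfaces.\qed
\end{cor}

\section{The special cycle and Steenrod operations}\label{special.sec}

Let $G_s$ be a split simply connected simple group over a field $F$, with variety of Borel subgroups $\BB_s$. Let $\BB$ be the twist of $\BB_s$ by a torsor $\xi\in H^1(F,G_s)$, and let $r(\xi)\in H^3(F,\Q/\Z(2))$ be the Rost invariant. We identify $\CH(\overline\BB)$ with $\CH(\BB_s)$. Here $\beta=0$, so all differentials vanish on $\HH^1(\BB)$ and the method of \S\ref{tits.sec} gives nothing. We use $\HH^3(\BB)$ instead.

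\begin{prop}\label{exist}
Let $u\in F^\times$ satisfy $(u)\cup r(\xi)=0$ in $H^4(F,\Q/\Z(3))$. Then for every $x\in\CH^3(\BB_s)$ there is a $y\in\HH^3(\BB)$ with $\rho(y)=x\ot u$.
\end{prop}

\begin{proof}
The restriction $K_0(\BB)\to K_0(\overline\BB)$ is bijective \cite{Panin}. Choose $\Theta\in K_0(\BB)$ whose restriction lies in $\tau^3(\overline\BB)$ and represents $x$. It has rank $0$ and trivial first Chern class, so it lies in $\tau^2(\BB)$. Its class $\alpha$ in $\tau^{2/3}(\BB)=\CH^2(\BB)$ vanishes on $\overline\BB$.

By \eqref{kahn}, the image of $\alpha$ in $H^4_{\et}(\BB,\Z(2))$ comes from some $\eta\in H^3(F,\Q/\Z(2))$. The class $\eta$ vanishes over $F(\BB)$ because $\alpha$ does. Hence it is a multiple of $r(\xi)$; see \cite[p.~129]{GMS} and \cite[\S3]{GZ}. It follows that $\alpha\cdot u$ vanishes in $H^5_{\et}(\BB,\Z(3))$. The map
\[
\HH^2(\BB)=H^5(\BB,\Z(3))\to H^5_{\et}(\BB,\Z(3))
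\]
is injective by the Beilinson--Lichtenbaum conjecture, proved in \cite{Vo:BK}. So $\alpha\cdot u=0$ in $\HH^2(\BB)$.

Consequently $\Theta\cdot u\in K_1(\BB)$ is supported in codimension $3$. Take for $y$ any element of $\EE_2^{3,-4}=\HH^3(\BB)$ that represents it. The spectral sequence of $\overline\BB$ degenerates, so $\rho(y)=x\ot u$.
\end{proof}

Each $y\in\HH^3(\BB)$ gives a cycle $\delta P^3(y)\in\CH^7(\BB)$ that is killed by $2$. The next proposition describes what happens when this cycle vanishes. Fix $x\in\CH^3(\BB_s)$ and a homomorphism $\phi\colon\CH^6(\BB_s)\to\Z$ such that $\phi(x^2)$ is odd.

\begin{dfn}
Let $F$ be finitely generated over a subfield $F_0$, and suppose that $\xi$ comes from a torsor $\xi_0$ over $F_0$. Let $\BB_0$ be the twist of $\BB_s$ by $\xi_0$. A valuation of $F/F_0$ with residue field $\kappa$ is \emph{good} if $\phi$ takes even values on the image of $\CH^6((\BB_0)_\kappa)$ in $\CH^6(\BB_s)$.
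\end{dfn}

\begin{prop}\label{key}
Suppose that $y\in\HH^3(\BB)$ satisfies $\rho(y)=x\ot u$ and $\delta P^3(y)=0$. Then there is an $f\in uF^{\times2}$ with the following property: for every pair $(F_0,\xi_0)$ and every good valuation $\vv$ with $\vv(u)$ even, $\vv(f)$ is divisible by $4$.
\end{prop}

\begin{proof}
By \eqref{bock}, $P^3(y)$ is the reduction of some $y'\in\HH^6(\BB)$. Put
\[
f:=(\phi\ot1)\rho(y')\in F^\times .
\]
The field $F(\BB)$ splits $\xi$, and over it $y'\equiv P^3(x\cdot u)=x^2\cdot u$ modulo $2$. So $f/u$ is a square in $F(\BB)$, and hence in $F$.

Let $\partial\colon\HH^d(\BB)\to\CH^d((\BB_0)_\kappa)$ be the residue map at $\vv$. Its composite with the restriction to $\CH^d(\BB_s)$ is $(1\ot\vv)\circ\rho$, as one sees by splitting $\xi_0$ over a finite extension of $F_0$. By \S\ref{steenrod} we have $\partial y'\equiv P^3(\partial y)=(\partial y)^2$ modulo $2$. Thus
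\[
\partial y'=(\partial y)^2+2\gamma\quad\text{for some }\gamma\in\CH^6((\BB_0)_\kappa).
\]
Applying $\phi$ gives $\vv(f)=\vv(u)^2\phi(x^2)+2\phi(\gamma)$, and both terms are divisible by $4$.
\end{proof}

\section{Torsion in $\CH^7$ for type $E_8$}\label{E8.sec}

Now let $G_s$ be the split group of type $E_8$ over $k$. Fix a split maximal torus $T$ and a Borel subgroup $B\supset T$, and let $W$ be the Weyl group. The goal of this section is the following.

\begin{thm}\label{E8thm}
There is a group of type $E_8$ over an extension of $k$ whose variety of Borel subgroups has infinitely many elements of order $2$ in $\CH^7$.
\end{thm}

\subsection*{A subgroup of the Weyl group}
Index the coordinates of $\Q^8$ by the points of $\F_2^3$, and identify the coroot lattice with
\[
\Lambda=\Big\{a\in\Z^8\cup(\Z+\tfrac12)^8\ \Big|\ \sum a_i\in2\Z\Big\}.
\]
The invariant quadratic form is $q(a)=\frac12(a,a)$, for the standard inner product. For $i=1,2,3$, let $S_i$ be the set of points of $\F_2^3$ with $i$-th coordinate $1$, and let $\la_i\in\Lambda$ be its characteristic vector. Let $\la_4$ be twice the characteristic vector of the origin.

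Let $\sigma_i\in W$ permute the coordinates by translating $\F_2^3$ by the $i$-th basis vector. Let $\e_i\in W$ change the signs of the coordinates in $S_i$. Write $\Gamma$ for the group generated by these six involutions. For $w\in\Gamma$ put $\nu_j(w):=(w\la_j-\la_j)/2$.

\begin{lem}\label{gamma}
The vectors $\nu_j(w)$ lie in $\Lambda$. The formula
\[
c_w:=\sum_{i,j=1}^4(\la_i,\nu_j(w))\,s_i^2s_j\ \in\F_2[s_1,\dots,s_4]
\]
defines a homomorphism from $\Gamma$ onto the span of the six polynomials $s_i^2s_j+s_is_j^2$ with $i<j$.
\end{lem}

\begin{proof}
For $w=\sigma_i$, the only nonzero vectors are $\nu_i=(\frac12,\dots,\frac12)-\la_i$ and $\nu_4$. The latter is the characteristic vector of the $i$-th basis point minus that of the origin. Both lie in $\Lambda$. The only odd inner products are $(\la_4,\nu_i)$ and $(\la_i,\nu_4)$, so $c_w=s_i^2s_4+s_is_4^2$.

For $w=\e_i$ we have $\nu_4=0$, and for $j\le3$ the vector $-\nu_j$ is the characteristic vector of $S_i\cap S_j$. These vectors lie in $\Lambda$ and are orthogonal to $\la_4$. The number $|S_i\cap S_j\cap S_l|$ is odd exactly when $\{i,j,l\}=\{1,2,3\}$. For these $j$ and $l$ we get $c_w=s_j^2s_l+s_js_l^2$.

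Thus $\Gamma$ fixes each $\la_j$ modulo $2\Lambda$. Additivity follows from the identities $\nu_j(ww')=\nu_j(w)+w\nu_j(w')$ and $(\la_i,w\nu)=(w^{-1}\la_i,\nu)\equiv(\la_i,\nu)\bmod2$.
\end{proof}

The cocharacters $\la_i$ define a homomorphism from $U:=\mu_2^4$ to $T$. By the lemma, its image is central in the preimage $N_\Gamma$ of $\Gamma$ in the normalizer of $T$.

\subsection*{The torsor}
By the Riemann existence theorem there is a Galois extension $\tilde K/k$ with group $\Gamma$. As $k$ has cohomological dimension $1$, the group $H^2$ of every $k$-torus vanishes. So the homomorphism from the absolute Galois group of $k$ to $\Gamma$ lifts to a cocycle $n\in Z^1(k,N_\Gamma)$. For an extension $F/k$ and $t\in(F^\times)^4$, let $\xi_t\in H^1(F,G_s)$ be the class of the product of $n$ with the $U$-valued Kummer cocycle of $t$. It depends only on the square classes of the $t_i$. Let $\BB_t$ be the twist of $\BB_s$ by $\xi_t$.

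We apply \S\ref{norm.sec} with $p=2$, with $V$ the abelianization of $\Gamma$, and with $K\subset\tilde K$ the corresponding field. From now on $t_1,\dots,t_4$ are independent variables.

\begin{lem}\label{rost}
Over $L_j(t)$ we have $(u_j)\cup r(\xi_t)=0$.
\end{lem}

\begin{proof}
The torsor $\xi_t$ extends over $\Gm^4$, so its Rost invariant is unramified there. Hence over $k(t)$
\[
r(\xi_t)=\sum_{I\subset\{1,\dots,4\},\ |I|\le3}\alpha_I\cup\prod_{i\in I}(t_i)
\]
with uniquely determined $\alpha_I\in H^{3-|I|}(k,\Q/\Z)$. We have $\alpha_I=0$ for $|I|\le1$ by cohomological dimension. Over $\tilde K(t)$ the torsor comes from the split torus $T$ and is trivial, so every $\alpha_I$ vanishes over $\tilde K$. Thus $\alpha_I=0$ for $|I|=3$, and $\alpha_I$ is a character of $V$ for $|I|=2$. Now apply \eqref{cup}.
\end{proof}

\subsection*{An irrational cycle}
Let $S$ be the symmetric algebra of the character group of $T$, and write $q=\sum_{i\le j}c_{ij}\omega_i\omega_j\in S$ in terms of the fundamental weights. Put
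\[
q_3:=\sum_{i\le j}c_{ij}(\omega_i^2\omega_j+\omega_i\omega_j^2),
\]
so that $q_3\equiv P^1(q)$ modulo $2$.

We use equivariant Chow groups \cite{EG,Brion}. The ring $\CH_T(\BB_s)$ is a free $S$-module on the Schubert classes, and a class $\alpha$ is determined by its restrictions $\alpha|_w\in S$ to the fixed points $wB$. The characteristic map $\cc\colon S\to\CH_T(\BB_s)$ satisfies $\cc(g)|_w=wg$, so $\cc(q)=q$. Applying $P^1$, we see that $\cc(q_3)-q_3$ is divisible by $2$. Define
\[
\tilde x:=\tfrac12\big(\cc(q_3)-q_3\big)\in\CH^3_T(\BB_s),
\]
and let $x$ be its image in $\CH^3(\BB_s)$. Up to sign, $x$ is the leading term on $\BB_s$ of the special cycle $\theta=\sum c_{ij}(1-e^{-\omega_i})(1-e^{-\omega_j})$ of \cite{GZ}, whose Chern character begins with $q-q_3/2$.

By \cite{Kac}, the quotient of $\Ch(\BB_s)$ by the ideal generated by $\Ch^1(\BB_s)$ is
\begin{equation}\label{kac}
\Ch(G_s)=\F_2[x_3,x_5,x_9,x_{15}]/(x_3^8,x_5^4,x_9^2,x_{15}^2),\qquad\deg x_i=i.
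\end{equation}
Let $\phi\colon\CH^6(\BB_s)\to\Z$ be any lift of the map $\CH^6(\BB_s)\to\Ch^6(G_s)=\Z/2$.

\begin{prop}\label{irrational}
The integer $\phi(x^2)$ is odd. For every small extension $\kappa/k$, the map $\phi$ takes even values on the image of $\CH^6((\BB_t)_{\kappa(t)})$.
\end{prop}

\begin{proof}
We work in $\Ch_U(\BB_s)$, which is a free module on the Schubert classes over $\Ch_U(\mathrm{pt})=\F_2[s_1,\dots,s_4]$. Let $\CC$ be the subring generated by the $s_i$ and the image of $\cc$. For $w\in\Gamma$ put $\Delta_w(\alpha):=\alpha|_w-\alpha|_1$. Since $w$ centralizes $U$, the map $\Delta_w$ vanishes on $\CC$. Consequently
\begin{equation}\label{linear}
\Delta_w(a\alpha)=a|_1\cdot\Delta_w(\alpha)\quad\text{for }a\in\CC.
\end{equation}

We compute $\Delta_w(\tilde x)$. Put $\la:=\sum s_i\la_i$ and $\nu:=\sum s_j\nu_j(w^{-1})$. Then $\Delta_w(\tilde x)$ is the reduction modulo $2$ of $\frac12\big(q_3(\la+2\nu)-q_3(\la)\big)$, which is
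\[
\sum_{i\le j}c_{ij}\big(\omega_i(\la)^2\omega_j(\nu)+\omega_j(\la)^2\omega_i(\nu)\big)=\Big(\sum s_i^2\la_i,\ \nu\Big)=c_{w^{-1}}=c_w .
\]
It follows that $\Delta_w(\tilde x^2)=c_w^2$ and $\Delta_w(P^2\tilde x)=P^2(c_w)$.

For linear forms $\ell,\ell'$ in the $s_i$, put
\[
c(\ell,\ell'):=\ell^2\ell'+\ell\ell'^2,\qquad d(\ell,\ell'):=\ell^2+\ell\ell'+\ell'^2 .
\]
The map $c(\ ,\ )$ is bilinear and alternating. By Lemma~\ref{gamma} it identifies the exterior square of the space of linear forms with $\{c_w\mid w\in\Gamma\}$. Moreover,
\begin{equation}\label{P2}
P^2\big(c(\ell,\ell')\big)=\ell^4\ell'+\ell\ell'^4=c(\ell,\ell')\,d(\ell,\ell').
\end{equation}

Lifts of a basis of $\Ch(G_s)$ generate $\Ch_U(\BB_s)$ as a $\CC$-module. If $x$ vanished in $\Ch^3(G_s)$, then $\tilde x$ would lie in $\CC$ by \eqref{kac}, and all $c_w$ would be zero. So $x$ maps to $x_3$, and $\phi(x^2)$ is odd. If $P^2x$ vanished in $\Ch^5(G_s)$, then $P^2\tilde x$ would lie in $\CC+\CC\tilde x$. By \eqref{linear} and \eqref{P2} this would force $d(s_1,s_2)=d(s_3,s_4)$. So $P^2x$ maps to $x_5$.

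Now suppose that $\phi$ is odd on some $\alpha\in\CH^6((\BB_t)_{\kappa(t)})$. Let $Z$ be the twist of $\BB_s$ by $n$ over $\kappa$. The group $U$ acts on $Z$, and $(\BB_t)_{\kappa(t)}$ is the generic fiber of $(Z\times\Gm^4)/U\to\Gm^4/U$. By homotopy invariance and localization, $\alpha$ comes from $\CH^6_U(Z)$. Extending scalars to an algebraic closure of $\kappa$, we get a class $\tilde\alpha\in\Ch_U^6(\BB_s)$ that maps to $x_3^2$. By the preceding paragraph,
\[
\tilde\alpha=\tilde x^2+a_1P^2\tilde x+a_3\tilde x+a_6\quad\text{with $a_i\in\CC$ of degree $i$.}
\]
Let $\Gamma_\kappa:=\Gal(\tilde K\kappa/\kappa)$. For $w\in\Gamma_\kappa$, the fixed points $B$ and $wB$ of $Z$ are Galois conjugate, so $\Delta_w(\tilde\alpha)=0$. If $c_w=c(\ell,\ell')\ne0$ for such a $w$, we may divide by $c_w$ to obtain
\begin{equation}\label{relation}
c(\ell,\ell')+a_1|_1\cdot d(\ell,\ell')+a_3|_1=0.
\end{equation}

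Since $\kappa$ is small, $\{c_w\mid w\in\Gamma_\kappa\}$ has index at most $2$ in the exterior square. So it is the kernel of an alternating form on the $4$-dimensional space of linear forms. That space is a direct sum of two totally isotropic planes, say $\langle\ell_1,\ell_2\rangle$ and $\langle\ell_3,\ell_4\rangle$. Add the relations \eqref{relation} for these two planes and set $\ell_3=\ell_4=0$. We find that the irreducible polynomial $\ell_1^2+\ell_1\ell_2+\ell_2^2$ divides $\ell_1\ell_2(\ell_1+\ell_2)$, which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{E8thm}]
By Lemma~\ref{rost} and Prop.~\ref{exist}, for each $j$ there is a class $y_j\in\HH^3((\BB_t)_{L_j(t)})$ with $\rho(y_j)=x\ot u_j$. We claim that the cycles
\[
\delta P^3(y_j)\in\CH^7((\BB_t)_{L(t)}),\qquad j=1,2,\dots,
\]
are linearly independent over $\F_2$. Suppose not. Then for some nonempty finite set $I$, the class $y:=\sum_{j\in I}y_j$ satisfies $\delta P^3(y)=0$ over $F:=L_N(t)$, with $N$ large. Put $u:=\prod_{j\in I}u_j$, and let $f\in uF^{\times2}$ be given by Prop.~\ref{key}. Then $\lc(f)$ lies in $uL_N^{\times2}$. We show that it satisfies the hypothesis of Prop.~\ref{divisors}.

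Let $\vv$ be a valuation of $L_N/k$ with small residue field $\kappa$ and with $\vv(u)$ even. Choose a uniformizer $\pi$ and integers $n_1,\dots,n_4$ divisible by $4$, and put $t_i':=t_i\pi^{-n_i}$. Then $F=L_N(t')$, and $\xi_t=\xi_{t'}$ comes from the subfield $F_0:=k(t')$. Let $\vv'$ be the Gauss extension of $\vv$ with respect to the $t_i'$. It is a valuation of $F/F_0$ with residue field $\kappa(t')$, and it is good by Prop.~\ref{irrational}. Hence $4$ divides $\vv'(f)$.

On a polynomial, $\vv'$ is the minimum of $\vv(a)+\sum n_ie_i$ over the terms $at^e$. Choose $n_1\gg n_2\gg n_3\gg n_4\gg0$. For both the numerator and the denominator of $f$, this minimum is then attained at the lexicographically least term. Therefore
\[
\vv(\lc(f))\equiv\vv'(f)\equiv0\pmod 4 .
\]
Prop.~\ref{divisors} now says that $I$ is empty, a contradiction.
\end{proof}

\section{Application to simple groups}\label{class.sec}

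We list the classical types as $A_{n-1}$ and $C_n$ for $n\ge2$, $B_n$ for $n\ge3$, and $D_n$ for $n\ge4$.

\begin{thm}\label{class}
For a Killing--Cartan type, the following are equivalent.
\begin{enumerate}
\renewcommand{\theenumi}{\alph{enumi}}
\item\label{ca} For every inner simple group of this type over a field of characteristic zero, the Chow groups of its variety of Borel subgroups are finitely generated.
\item\label{cb} The type is $G_2$, or $F_4$, or $C_n$ with $4\nmid n$, or $A_{n-1}$ with $n$ divisible neither by $8$ nor by the square of an odd prime.
\end{enumerate}
For each of the remaining types, there is an inner group such that $\Tors_p\CH^i(\BB)$ is infinite, with $p$ and $i$ as follows:
\[
\begin{array}{c||c|c|c|c|c}\hline
\text{type}&A_{n-1}\ (p^2\mid n)&A_{n-1}\ (8\mid n),\ B_n,\ C_n\ (4\mid n),\ D_n&E_6&E_7&E_8\\ \hline
p&\text{odd}&2&3&2&2\\ \hline
i&p+1&3&4&\text{some }i&7\\ \hline
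\end{array}
\]
\end{thm}

To construct groups of types $E_6$ and $E_7$ we use the following standard fact. The \emph{Tits map} of an inner group sends a weight to the class of its Tits algebra.

\begin{lem}\label{subsystem}
Let $\Psi$ be a closed subsystem of maximal rank in a root system $\Phi$. Let $H$ be an inner group with root system $\Psi$ whose Tits map vanishes on $\Phi$. Then there is an inner group $G$ with root system $\Phi$ whose Tits map is the restriction of that of $H$, and which is split by every field that splits $H$.
\end{lem}

\begin{proof}
Let $H_s$ be the subgroup with root system $\Psi$ of the split adjoint group of type $\Phi$. Its center $Z$ has character group $\Z\Phi/\Z\Psi$. The group $H$ is given by a torsor under $H_s/Z$. The obstruction to lifting this torsor to $H_s$ lies in $H^2(F,Z)=\Hom(\Z\Phi/\Z\Psi,\Br(F))$. It is the restriction of the Tits map, so it vanishes.

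Twist the split group of type $\Phi$ by a lift. The resulting group $G$ has a subgroup of maximal rank isogenous to $H$, so it splits whenever $H$ does. The claim about Tits maps follows from the functoriality of connecting maps.
\end{proof}

\begin{proof}[Proof of Theorem \ref{class}]
Suppose first that \eqref{cb} holds. By \S\ref{top} it suffices to show that $\Ch(\BB)$ is finite for each prime $p$. For this we may extend the base field by a degree prime to $p$. Modulo $p$, the motive of $\BB$ is a finite sum of shifts of one motive $\R$ \cite[Th.~5.17]{PSZ}. In the cases at hand, $\R$ is described in \cite[\S7]{PSZ}.

For $G_2$ and $F_4$, it is a Tate motive or the Rost motive of a symbol of degree $3$. The Chow groups of the latter are finitely generated \cite[Appendix RM]{KM:norm}. For types $A$ and $C$, it is the motive of $\SB(D)$, where $D$ is the $p$-primary division algebra attached to the Tits algebra of the vector representation. By \eqref{cb}, $D$ has degree $1$, $p$, or $4$. Thus \S\ref{top} covers every codimension except the zero-cycles in degree $4$, and $\CH_0(\SB(D))$ is torsion-free \cite[Cor.~7.3]{CM}. This proves \eqref{ca}.

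It remains to verify the table. Type $E_8$ is Theorem~\ref{E8thm}. For the other types we use the notation of \S\ref{tits.sec}. Except for $E_7$, we construct an inner $F$-group that has $[A]$ among its Tits classes and is split by $F(Y)$, so that Theorem~\ref{titsthm}\eqref{t1} applies. Note that $(b_i,b_j)=0$ by Tsen's theorem.

\fcase{Types $A$ and $C$} Take the group of elements of reduced norm $1$ in a matrix algebra over $A$. For $p=2$, also take the group of isometries of a symplectic involution on such a matrix algebra. This gives $A_{n-1}$ whenever $\deg A$ divides $n$, and $C_n$ whenever $4$ divides $n$.

\fcase{Types $B$ and $D$} Let $p=2$, and let $\varphi_i$ be the norm form of $A_i$. The form $\varphi_1\perp-\varphi_2$ is Witt equivalent to a $6$-dimensional form $\varphi'$. If $a\ne0$ is a value of $\varphi'$, then $\varphi'\perp-a\varphi_3$ is Witt equivalent to an $8$-dimensional form $\varphi$. It has trivial discriminant and Clifford invariant $[A]$, and it is hyperbolic over $F(Y)$. Add hyperbolic planes to $\varphi$ for type $D$, or to a nondegenerate $7$-dimensional subform of $\varphi$ for type $B$, and take the spin group.

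\fcase{Type $E_6$} Let $p=3$. For $j\in\Z/3$ put
\[
D_j:=(t_1b_2^{j+1},\ t_2b_1^{-j}).
\]
Expanding the symbol gives $[D_j]=j[A]+[A_2]$. So the three classes add up to zero, they are split by $F(Y)$, and $[D_{j+1}]-[D_j]=[A]$. Under $A_2^3\subset E_6$, the remaining roots are the weights of $(3,3,3)$ and its dual, and the $27$-dimensional representation contains $(3,\bar3,1)$. Apply Lemma~\ref{subsystem} to $\prod_j\mathrm{SL}_1(D_j)$.

\fcase{Type $E_7$} Let $p=2$. Index the factors of $A_1^7\subset E_7$ by the points of the Fano plane $\F_2^3\setminus\{0\}$, as in \cite{Manivel}. The remaining roots are the weights of the tensor products of four standard representations indexed by the complement of a line. The $56$-dimensional representation is the sum of the tensor products of three standard representations indexed by a line. For $a\in\F_2^3\setminus\{0\}$ put
\[
Q_a:=[A]+\sum_{i=1}^3a_i\big((b_i,t_i)+(t_j,t_l)\big),\quad\text{where }\{i,j,l\}=\{1,2,3\}.
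\]
Each $Q_a$ is the class of a quaternion algebra. Indeed, up to permuting the indices,
\[
Q_{100}=(t_2b_3,\,t_3b_2),\qquad Q_{110}=(b_3t_1t_2,\,t_3),\qquad Q_{111}=(t_1t_2,\,t_1t_3).
\]
The $Q_a$ add up to $0$ over the complement of a line and to $[A]$ over a line. Lemma~\ref{subsystem} gives a group of type $E_7$ whose Tits classes are $0$ and $[A]$, and Theorem~\ref{titsthm}\eqref{t2} applies.
\end{proof}

\begin{rem}
The fields in our examples are countable but not finitely generated. We do not know whether the Chow groups of a projective homogeneous variety are finitely generated when the base field is finitely generated over $\Q$. However, any finite number of our torsion cycles descend to such a field. So even over these fields, and for each type in the table, the order of the torsion subgroup has no bound that depends only on the type.
\end{rem}

\end{document}
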